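# Quantum crystal growing from a wall: Polynomial-time preparation of a bosonic antiferromagnet in a parabolic inhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth trapping potential allows the efficient adiabatic preparation of a bosonic antiferromagnet. The system is the XXZ chain realized by a two-species Mott insulator, with the trap minimum placed at or beyond one end of the chain. For $N$ particles with repulsion $U$ and trap strengths up to order $U/N^2$, the many-body gap stays above half of the smallest potential step while the tunneling $J$ is ramped to zero. A linear ramp therefore produces the perfect crystal in a time polynomial in $N$. At sufficiently low, fixed filling the ramp can start at any $J<U$. If it starts at $J\le U/100$, any chain of at least $2N+2$ sites is allowed. A displaced trap gives a gap of order $U/N$, which is the best possible order.

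## 1. Introduction

A quantum simulator usually reaches an ordered state by a slow parameter variation. The time required is controlled by the excitation gap, which becomes small at a phase transition. Spatial inhomogeneity can help, because the new phase then grows behind a moving boundary. This has been worked out for chains that map to free fermions [1]. With interactions and a conserved particle number, inhomogeneity can also do harm, since insulating domains obstruct the necessary mass flow [2].

Gammelmark and Eckardt [3] studied this competition for a bosonic antiferromagnet in a parabolic potential. Simulating 61 sites, they found that the potential assists the preparation and that its best strength grows with the imbalance of the two species. Their results leave open whether the ramp time grows polynomially or exponentially with the system size.

Other protocols imprint the lattice-scale structure with a staggered field or a superlattice [4], and such an approach has succeeded experimentally [5]. Auxiliary fields continue to be explored numerically for small XXZ chains [6]. The strongest rigorous guarantees are the recent gap bounds for Lee–Yang Hamiltonians [7, 8]. They require a field that couples directly to the order parameter, which for the easy-axis antiferromagnet is again a staggered field. For smooth convex potentials, gap bounds are available for a single particle [9]. We know of none for the interacting trapped chain during its crystallization.

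In this paper we prove such a bound, without using integrability or the local density approximation. We keep the Hamiltonian and the linear ramp of Ref. [3], but let the crystal grow from one end of the chain. The proof adapts three tools from probability theory: cluster swapping for convex height functions [10], the absolute-value correlation inequality and bond representation of the six-vertex model [11, 12], and the conditional association argument of van den Berg, Häggström and Kahn [13].

Section 2 introduces the model and section 3 states the gap bound. Its consequences for the protocol are discussed in section 4. Section 5 derives the bound from inequalities proved in the appendices, and section 6 concludes.

## 2. System and model

In a Mott insulator of two bosonic species, the minority atoms behave as hard-core bosons [3]. On the sites $w,\dots,L$ their Hamiltonian is ($\hbar=1$, $U>0$, $J\ge0$)

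$$
\hat H=\sum_{\ell=w}^{L-1}\Big[-J(\hat b^\dagger_{\ell+1}\hat b_\ell+\text{h.c.})+U\big(\hat n_\ell-\tfrac12\big)\big(\hat n_{\ell+1}-\tfrac12\big)\Big]+\sum_{\ell=w}^{L}V_\ell\hat n_\ell . \tag{1}
$$

We write $E(w,K)$ for the ground-state energy with $K$ particles. The physical system has $w=1$ and $N\ge1$ particles on $L\ge2N+2$ sites. Its gap at fixed $N$ is called $\Delta$. Other positions $w$ of the left wall occur only in the proof.

The difference of the traps felt by the two species is

$$
V_\ell=f\ell+\tfrac12\alpha\ell^2\quad(\ell\ge1),\qquad f,\alpha\ge0,\quad f+\alpha>0. \tag{2}
$$

For $f=0$, the system is one of the two halves obtained by deleting the central site from the chain of Ref. [3]. A positive $f$ displaces the trap minimum beyond the wall. Two energies characterize the potential,

$$
F=V_2-V_1=f+\tfrac32\alpha,\qquad W=V_{2N+2}.
$$

They are the smallest potential step and, essentially, the potential rise across the crystal. We define the auxiliary value $V_0=V_1-F=-\alpha$. Then $V$ is increasing and convex for $\ell\ge0$, and

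$$
V_\ell-V_{\ell-1}\le \ell F,\qquad V_{2N+1}-V_0\le W. \tag{3}
$$

It is useful to describe a configuration by the positions $y_1<\dots<y_K$ of either all particles or all holes. Set $y_0=w-1$ and $y_{K+1}=L+1$. In both descriptions the interaction energy equals

$$
\sum_{k=0}^K\Phi_k(y_{k+1}-y_k)-UK+\tfrac14U(L-w). \tag{4}
$$

Here $\Phi_k(g)$ is infinite for $g\le0$ and zero for $g\ge2$. The contact energy $\Phi_k(1)$ is $U$ for $0<k<K$ and $U/2$ at the two walls. Each $\Phi_k$ is convex.

## 3. Ground state and gap of the inhomogeneous system

The target is the density-wave crystal $|\mathrm{DW}\rangle$ with particles on the sites $2,4,\dots,2N$. Our main result is the following.

**Theorem.** *There is an absolute constant $0<c_0\le1/4$ such that*

$$
\Delta\ge F/2 \tag{5}
$$

*for all $N\ge1$ and $L\ge2N+2$ in each of these cases:*

*(a) $W\le U/4$ and $0\le J\le U/100$;*

*(b) $W\le c_0U$, $N+1\le c_0L$, and $0\le J<U$.*

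*In both cases the ground state at $J=0$ is $|\mathrm{DW}\rangle$.*

The last statement is elementary. Let $x_i$ be the position of particle $i$. If $x_i\ge2i$ for all $i$, the energy is at least that of the crystal, with equality only for the crystal itself. Otherwise, move every particle with $x_i<2i$ one site to the right. This removes at least one contact and creates none. It gains at least $U/2$ and costs at most $V_{2N}-V_1\le U/4$, so the configuration was not a ground state.

The limit $J=0$ also shows how far the theorem could be improved. Shifting the crystal one site towards the wall proves that $|\mathrm{DW}\rangle$ can be a ground state only if

$$
N\big[f+\alpha(N+\tfrac12)\big]\le U/2. \tag{6}
$$

For large $N$, case (a) therefore admits potentials up to a quarter of the largest possible strength.

Moving the outermost particle outwards costs $f+\alpha(2N+\frac12)$, which is at most $U/N$ under condition (6). No potential of the form (2) with this ground state can thus maintain a gap above $U/N$. The theorem attains this order when $f$ is proportional to $U/N$.

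## 4. Protocol: Growing the crystal from a wall

The system starts in its ground state at $J=J_0$, and $J$ is lowered linearly to zero within a time $T$. Case (b) includes the value $J_0=0.7\,U$ of Ref. [3], which lies in the superfluid regime.

We use Theorem 3 of Ref. [14]. Let a Hamiltonian depend linearly on $t/T$, with total change of norm $D$ and a nondegenerate ground state with gap at least $g$. Then the final amplitude outside the ground state is at most $(2D/g^2+7D^2/g^3)/T$. Here $D\le2NJ_0$ and $g=F/2$, so

$$
\sqrt{1-|\langle\mathrm{DW}|\psi(T)\rangle|^2}\;\le\;\frac1T\left(\frac{16NJ_0}{F^2}+\frac{224N^2J_0^2}{F^3}\right). \tag{7}
$$

This bounds the error of the entire many-body state. In particular, it controls the probability of having even a single kink.

For $f=0$, the condition on $W$ reads $\alpha\le U/[8(N+1)^2]$ in case (a) and $\alpha\le c_0U/[2(N+1)^2]$ in case (b). At the largest admissible $\alpha$, an error $\varepsilon$ is reached with $T=O(N^8/\varepsilon U)$. For a displaced trap with $f\propto U/N$, a time $T=O(N^5/\varepsilon U)$ suffices.

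The potential is essential. Without it, the ground level at $J=0$ is degenerate for $L\ge2N+2$, and the gap closes. With it, the guarantee (7) improves as $\alpha$ grows, up to a strength of order $U/N^2$. Equation (6) excludes any larger order. In terms of the imbalance $I=1-2N/L$, this scale is

$$
\alpha\propto \frac{U}{L^2(1-I)^2}.
$$

It increases with the imbalance, in agreement with the trend seen numerically in Ref. [3].

## 5. Derivation of the gap bound

We assume $J>0$. The case $J=0$ follows by continuity of the eigenvalues.

The first step bounds the gap by ground-state energies alone:

$$
\Delta\ge E(0,N+1)+E(2,N-1)-2E(1,N)+F. \tag{8}
$$

The three systems on the right have the same number of holes, and the holes move in the concave potential $-V$. Thus a kind of charge gap bounds the neutral gap from below. (The opposite ordering is known for fractional quantum Hall systems [15].)

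The second step is convexity in the wall position,

$$
E(w+1,K)+E(w-1,K)\ge2E(w,K)\qquad(w\ge1,\;K\le L-w). \tag{9}
$$

Both inequalities hold at all couplings and are proved in appendix A.

The third step says that the energy needed to add a particle rises, up to a small error, when the system is enlarged by two sites and one particle. For $J<U$,

$$
E(0,N+1)-E(0,N)\ge E(2,N)-E(2,N-1)-8F\sum_{i=1}^{N+1} i^2\pi_i . \tag{10}
$$

To define $\pi_i$, take $N+1$ particles with $w=0$. Consider their world lines $x_i(t)$ in imaginary time $t\in[0,\beta]$, starting and ending at $x_i=2i-1$. Put $z_i=x_i-(2i-1)$. Let $\mathcal N$ be the union of those components of $\{(i,t):z_i(t)<0\}$ that reach $i=1$. Connections run along time, or between neighboring $i$ at equal time. Then $\pi_i$ is the upper limit, as $\beta\to\infty$, of the time-averaged probability that $(i,t)\in\mathcal N$.

Inequality (10) is proved in appendix B. Its essential feature is that the error is proportional to $F$. A direct perturbative estimate would give an error of order $J^2/U$, which exceeds $F$ in a large system.

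Adding (8), (10) and (9) with $w=1$, $K=N$ gives

$$
\Delta\ge F\Big(1-8\sum_i i^2\pi_i\Big). \tag{11}
$$

Appendix C shows that $8\sum_i i^2\pi_i\le1/2$ in cases (a) and (b). This proves the theorem.

## 6. Conclusion and outlook

We have shown that a parabolic potential and a linear ramp suffice to grow a perfect antiferromagnetic crystal in polynomial time, at finite filling and finite interaction strength. The admissible trap strength has the optimal order $U/N^2$. A displaced trap gives the optimal order $U/N$ for the gap.

The result has limitations. The proof needs the wall, so it does not cover the uncut chain with the trap minimum at its center. It also does not cover high filling together with $J>U/100$, and we have not evaluated $c_0$. The times in (7) are sufficient but probably far from optimal. Since (11) holds at every filling with $L\ge2N+2$ and for all $J<U$, better estimates of the $\pi_i$ would directly enlarge the range of the theorem.

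## Appendix A. Reflection of two replicas

Consider $K\ge1$ particles or holes, and drop the constant terms in (4). Their potential $\mathcal V$ is $V$ for particles. For holes it is $-V$, after dropping the further constant $\sum_{\ell=w}^LV_\ell$. Call the resulting Hamiltonian $\tilde H_w$.

Discretize imaginary time as $\beta=M\delta$ with $\delta J\le1$. A path is a function $y$ on the rectangular grid with columns $k=0,\dots,K+1$ and rows $t=0,\dots,M$. The two outer columns are frozen. The weights are as follows:

- A horizontal edge has weight $e^{-\delta\Phi_k(y_{k+1}-y_k)}$.
- A vertical edge has weight $1$, $\delta J$ or $0$ for a displacement of $0$, $\pm1$ or more.
- A vertex outside the frozen columns has weight $e^{-\delta\mathcal V(y)}$.

As $\delta\to0$, the sum over paths with prescribed first and last rows converges to the corresponding entry of $e^{-\beta\tilde H_w}$. Every edge weight is log-concave in the increment of $y$.

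**Clusters.** Take two paths $y,y'$. Fix $y+y'$ and set $d=y-y'$. By log-concavity, the joint weight of an edge $uv$ is a nonincreasing function $g_{uv}(|d_u-d_v|)$. The joint vertex weight depends only on $|d|$. It is nonincreasing in $|d|$ for convex $\mathcal V$ and nondecreasing for concave $\mathcal V$.

Choose a level $\lambda\in\{0,1\}$ and put $a=|d-\lambda|$. If $d_u-\lambda$ and $d_v-\lambda$ have the same strict sign, split the edge weight into two parts:

$$
\text{closed: } g_{uv}(a_u+a_v),\qquad \text{open: } g_{uv}(|a_u-a_v|)-g_{uv}(a_u+a_v)\ge0.
$$

All other edges are closed, and their weight is already $g_{uv}(a_u+a_v)$. Each frozen column counts as one vertex. The reflection $d\mapsto2\lambda-d$ on a cluster of open edges preserves the parity of $d$ and all edge weights.

**Moving the wall.** Let $Z_0$ be the total weight of two paths with walls $(w,w)$, and $Z_2$ that with walls $(w+1,w-1)$. In both, the first and last rows are summed over. The left column has $d=0$ or $d=2$, respectively, and the right column has $d=0$.

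Take $\lambda=1$. Let $Z_0^\circ$ be the part of $Z_0$ in which the two frozen columns lie in different clusters. Reflecting the cluster of the left column is a bijection from the configurations of $Z_0^\circ$ to those of $Z_2$. It replaces values $d\le0$ by $2-d$, and so increases $|d|$. Hence

$$
Z_2\le Z_0^\circ\le Z_0\quad\text{for particles},\qquad Z_2\ge Z_0^\circ\quad\text{for holes}. \tag{A1}
$$

Letting $\delta\to0$ and then $\beta\to\infty$ in the first relation gives (9), because the dropped constants are affine in $w$. For $K=0$, (9) is an equality.

**The gap.** Now use the $L-N$ holes, with $w=1$. Let $Z_0[\mathcal C]$ be the weight of the pairs in which a grid path with $d\ge1$ joins the first row to the last. The level-one cluster of the left column has $d\le0$. By planarity it cannot cross such a path, so

$$
Z_0[\mathcal C]\le Z_0^\circ\le Z_2. \tag{A2}
$$

Let $P$ be the discretized propagator, and consider a minor

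$$
P(x,u)P(x',u')-P(x,u')P(x',u).
$$

Use the clusters at level $\lambda=0$. If no cluster touches both the first and the last row, reflect all clusters touching the last row. This exchanges $u$ and $u'$, preserves the weight, and leaves $x,x'$ fixed. These configurations therefore cancel from the minor.

Every remaining configuration contains a crossing with $d\ge1$ or with $d\le-1$. Summing over $x,x',u,u'$ and using the symmetry between the replicas gives

$$
\sum|\text{minors}|\le4Z_0[\mathcal C]\le4Z_2.
$$

Let $\delta\to0$, and write $\tilde E_w$ for the ground-state energy of $\tilde H_w$. The left side bounds the norm of the second exterior power of $e^{-\beta\tilde H_1}$, which is $e^{-\beta(2\tilde E_1+\Delta)}$. The right side is at most $Ce^{-\beta(\tilde E_0+\tilde E_2)}$, with $C$ independent of $\beta$. Thus

$$
\Delta\ge\tilde E_0+\tilde E_2-2\tilde E_1.
$$

Restoring the constants $\sum_{\ell\ge w}V_\ell$ produces the additional term $V_1-V_0=F$. This is (8).

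## Appendix B. Removing two sites at the wall

### B.1. Height representation

Call the chains with $w=0$ and $w=2$ A and B. On chain A define

$$
h_c=\sum_{\ell<c}(1-2n_\ell),\qquad c=0,\dots,L+1.
$$

Then $h_0=0$. The final height $s=h_{L+1}$ is $s_-=L-2N-1\ge1$ for $N+1$ particles, and $s_+=s_-+2$ for $N$ particles. Summation by parts gives

$$
\sum_\ell V_\ell n_\ell=\sum_{c=1}^L\phi_ch_c-\tfrac12V_Ls+\text{const},\qquad \phi_c=\tfrac12(V_c-V_{c-1})>0.
$$

We use the checkerboard Trotter decomposition with $\beta=M\delta$. Heights live on *faces* $(c,t)$ with $c+t$ even and $0\le t\le2M+1$. Diagonally adjacent faces differ in height by one. A face is called even or odd according to the parity of $c$, which is also the parity of its height.

A *gate* $(c,t)$, with $c+t$ odd, $1\le c\le L$ and $1\le t\le2M$, contains the four faces $(c\pm1,t)$ and $(c,t\pm1)$. Its weight is

$$
p^{[h(c-1,t)\ne h(c+1,t)]}\,q^{[h(c,t-1)\ne h(c,t+1)]},\qquad p=e^{-\delta U/2},\quad q=\delta J,
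$$

where $[\cdot]$ is an indicator. Since $J<U$, for small $\delta$ we have

$$
p^2\le1-q,\qquad q^2\le1-p. \tag{B1}
$$

The boundary consists of the two outer columns and the first two and last two rows. There we fix the profile $\xi_s=(0,1,0,1,\dots,0,1,2,\dots,s)$, which describes particles on the sites $1,3,5,\dots$. Note that $0\le\xi_{s_-}\le\xi_{s_+}$. Each interior face has weight $e^{-\delta\phi_ch}$.

Let $Z_A(s)$ be the partition function. Define $Z_B(s)$ in the same way on the columns $2,\dots,L+1$, with $h_2=0$. For B, the values $s_-$ and $s_+$ correspond to $N$ and $N-1$ particles. By the Perron–Frobenius theorem,

$$
\lim_{\beta\to\infty}\lim_{\delta\to0}\frac1\beta\ln\frac{Z_A(s_+)Z_B(s_-)}{Z_A(s_-)Z_B(s_+)}
=E(0,N+1)+E(2,N-1)-E(0,N)-E(2,N). \tag{B2}
$$

All constants, and the terms $V_Ls/2$, cancel in this ratio.

### B.2. Bond representation

Put $a=|h|$. Given $a$, the configuration is specified by the signs of the odd faces. The only constraint is that all odd neighbors of an even face with $a\ge2$ have the same sign.

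Consider a gate with odd faces $u,u'$ and even faces $v,v'$. Its weight is

$$
r^{[h_u\ne h_{u'}]}\,\bar r^{[h_v\ne h_{v'}]},
$$

where $(r,\bar r)$ is $(p,q)$ or $(q,p)$. We give the gate a bond $\omega\in\{0,1\}$. When open ($\omega=1$), it links $u$ to $u'$ and forces their signs to agree.

- If $a_v=a_{v'}=0$, write the weight as $r+(1-r)[h_u=h_{u'}]$. The two terms are the closed and the open bond.
- Otherwise the bond is open, and the weight is $r^{|a_u-a_{u'}|/2}\,\bar r^{|a_v-a_{v'}|/2}$.

For each interior face write

$$
e^{-\delta\phi h}=e^{-\delta\phi a}+2\sinh(\delta\phi a)\,[h<0].
$$

The second term is a *mark*, $\gamma=1$. A mark links an extra vertex $o$, of negative sign, to the face if the face is odd. If the face is even, the link goes to one fixed odd neighbor.

Finally, wire the odd boundary faces into a single vertex $R$ of positive sign. The odd neighbors of an even face with $a\ge2$ are now automatically connected, so the sign constraint is enforced by the links.

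Let $\eta=(a,\omega,\gamma)$. Define $\mu(\eta)$ as the product of the above weights times $2^{k(\eta)}$, where $k$ counts clusters. In $\mu$ we allow arbitrary values of $a$ on the boundary, except for $a=0$ in column zero. Summing over the signs shows that $4Z_A(s)$ is the $\mu$-weight of the event that the boundary equals $\xi_s$ and $o$ is not connected to $R$.

The weight $\mu$ satisfies the lattice condition

$$
\mu(\eta\vee\eta')\,\mu(\eta\wedge\eta')\ge\mu(\eta)\,\mu(\eta'). \tag{B3}
$$

We check this factor by factor.

- The constraint that adjacent values of $a$ differ by one is preserved by maxima and minima.
- The cluster factor satisfies (B3), as in the random-cluster model.
- So does $r^{|a_u-a_{u'}|/2}$, since $r\le1$.
- For a mark, the weight ratio $e^{2\delta\phi a}-1$ increases with $a$.
- The remaining gate factor depends on $(a_v,a_{v'},\omega)$. Its only closed state, $(0,0,0)$, lies below all others. The only incomparable open states are $(m+2,m,1)$ and $(m,m+2,1)$. For these, (B3) reads $1\ge\bar r^2$ if $m>0$ and $1-r\ge\bar r^2$ if $m=0$. The latter is (B1).

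We use Holley's inequality [16]. If two probability measures on a finite distributive lattice obey $\mu_2(\eta\vee\eta')\mu_1(\eta\wedge\eta')\ge\mu_1(\eta)\mu_2(\eta')$, then $\mu_2$ stochastically dominates $\mu_1$.

Call $a=0$ on even faces, $a=1$ on odd faces, and $\omega=\gamma=0$ the *minimal* values. By (B3) and Holley's inequality, conditioning more variables to be minimal lowers $\mu$ stochastically. Raising the boundary from $\xi_{s_-}$ to $\xi_{s_+}$ raises it.

### B.3. Conditional monotonicity

Let $X$ consist of $R$ and column one. Let $Z_A^*(s)\le Z_A(s)$ be the part of the partition function in which $o$ is not connected to $X$. Denote the corresponding probability measure by $\nu_s$. We adapt the alternating Markov chain of Ref. [13].

For a set $C$ of odd faces, the variables *attached* to $C$ are:

- the values of $a$ on $C$ and on its even neighbors;
- the bonds of gates containing a face of $C$;
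- the marks whose links end in $C$.

Let $C_X$ and $C_o$ be the sets of odd faces connected to $X$ and to $o$. Let $\eta_X$ retain the variables attached to $C_X$ and reset all others to their minimal values. Define $\eta_o$ likewise. Both are increasing functions of $\eta$.

Suppose $C$ is one of these two sets. Every gate with exactly one odd face in $C$ is closed. Every even face with neighbors both inside and outside $C$ has $a=0$. These are minimal values, and both the local weights and the cluster factor split across them. Under $\nu_s$ we therefore have two conditional laws.

1. Given $\eta_X$, the law of $\eta_o$ is its law under $\mu$ with the variables attached to $C_X$ conditioned to be minimal. All boundary heights are attached to $C_X$. This law is thus independent of $s$, and it decreases stochastically with $\eta_X$.
2. Given $\eta_o$, the law of $\eta_X$ is its law under $\mu$ with boundary $\xi_s$, with no marks, and with the variables attached to $C_o$ minimal. This law decreases with $\eta_o$ and increases with $s$.

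Alternate these two updates. The resulting chain leaves the $\nu_s$-law of $\eta_X$ invariant. It converges to that law, because update 1 always has a positive probability of producing no marks.

Start the chains for $s_-$ and $s_+$ from an empty $C_o$. The two monotonicity properties allow them to be coupled so that $\eta_X$ is always at least as large in the chain for $s_+$. Hence $\eta_X$ under $\nu_{s_+}$ dominates $\eta_X$ under $\nu_{s_-}$.

Now consider the event that all gates in column two are closed. It is a decreasing function of $\eta_X$. It forces $h_2=0$ and decouples the sites $0,1$ from chain B. Its probability is therefore $C'Z_B(s)/Z_A^*(s)$, with $C'$ independent of $s$. We conclude that

$$
Z_A^*(s_-)\,Z_B(s_+)\le Z_A^*(s_+)\,Z_B(s_-)\le Z_A(s_+)\,Z_B(s_-). \tag{B4}
$$

### B.4. Cost of the conditioning

Given $h$, let $\mathcal N'$ contain the negative odd faces joined to column one through gates with two negative odd faces. Include also their negative even neighbors. If no face in $\mathcal N'$ is marked, then $o$ is not connected to $X$.

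Given $h$, the marks are independent. A negative face is unmarked with probability $e^{-2\delta\phi|h|}$. Jensen's inequality gives

$$
\ln\frac{Z_A^*(s_-)}{Z_A(s_-)}\ge-\Big\langle\delta\sum_{(c,t)\in\mathcal N'}2\phi_c\,|h(c,t)|\Big\rangle. \tag{B5}
$$

The condition $h_{2i-1}<0$ is equivalent to $z_i<0$, and $h_{2i}<0$ implies it. By (3), $2\phi_c|h_c|\le c^2F$. The columns $2i-1$ and $2i$ together thus contribute at most $8i^2F$ per unit time.

As $\delta\to0$ at fixed $\beta$, the expansion in the number of hops converges to the continuous-time path measure. Hops then occur at distinct times, and the odd faces of $\mathcal N'$ become $\mathcal N$. The right side of (B5) is consequently at least $-\beta\,[8F\sum_ii^2\pi_i+o(1)]$ for large $\beta$. Together with (B2) and (B4), this proves (10).

## Appendix C. Estimates of the error term

Throughout this appendix $w=0$, and there are $N'=N+1$ particles.

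### C.1. Weak tunneling

Represent the point $(i,t)$ by the segment $[i-\frac12,i+\frac12]\times\{t\}$. Suppose $(i,t)\in\mathcal N$. Take its component, fill in the holes, and let $\Gamma$ be the outer boundary.

The closed curve $\Gamma$ touches the wall. It alternates between vertical pieces and $m\ge2i$ horizontal unit steps, with $m$ even. Each horizontal step is a hop between $z=0$ and $z=-1$. Let $\theta_1,\dots,\theta_m$ be the signed lengths of the vertical pieces. The left-facing pieces have total length $\theta=\frac12\sum_j|\theta_j|$.

Replace $z$ by $z+1$ inside $\Gamma$. This has the following effects.

- The $m$ hops on $\Gamma$ disappear. All other hops, and all distances inside $\Gamma$, are unchanged.
- Along a left-facing piece, a contact with a particle or with the wall is removed. This gains at least $U/2$ per unit time.
- Along a right-facing piece, a particle distance of at least three becomes at least two, at no cost.
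- At any time, the shifted particles occupy distinct sites no larger than $2N$. They do not reach site $L$, and by (3) the potential cost is at most $W\le U/4$ per unit time. This cost is incurred for a time of at most $\theta$.

For fixed $\Gamma$ the map is injective. The probability density of $\Gamma$, with respect to its $m$ hop times, is therefore at most $J^me^{-U\theta/4}$.

Start $\Gamma$ at the wall. There are at most $2^{m-2}$ choices of horizontal directions. For a given shape, the time translations that enclose $(i,t)$ have measure at most $\theta$. Moreover,

$$
\theta\,e^{-U\theta/4}\le\frac{20}{eU}\prod_{j=1}^{m-1}e^{-U|\theta_j|/10}.
$$

Integrating over $\theta_1,\dots,\theta_{m-1}$ bounds the contribution of the contours with $m$ steps by $(40J/U)^m/4e$. With $x=(40J/U)^2\le0.16$ we obtain

$$
\pi_i\le\frac{x^i}{4e(1-x)},\qquad 8\sum_ii^2\pi_i\le\frac2e\,\frac{x(1+x)}{(1-x)^4}<0.28 .
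$$

This proves case (a), and also case (b) for $J\le U/100$.

### C.2. Low filling

Now let $U/100\le J<U$. Here it is enough to use $\pi_i\le\Pr(x_i\le2i-2)$, where the probability refers to the ground state $\psi$.

Drop the constants in (4) and replace $V$ by $V-V_0\ge0$. Call the resulting Hamiltonian $H'$ and its ground-state energies $E'(w,K)$. They are convex in $w$ by (9), and they obey $E'(w,K)\ge-2JK$.

Choose an integer $\ell_0\ge3$, suppose $L\ge2\ell_0N'$, and set

$$
\kappa=\frac{\pi^2}{(\ell_0-1)^2}+\frac{V_{2\ell_0N'}-V_0}{J}\le\frac{\pi^2}{(\ell_0-1)^2}+100(\ell_0^2+1)\frac WU .
$$

Consider the blocks $\{j\ell_0+1,\dots,(j+1)\ell_0-2\}$ with $0\le j<2N'$. A particle in the lowest standing wave of a block has energy at most $(\kappa-2)J$. Particles in different blocks do not interact.

Filling blocks with $j\ge N'$ gives $E'(\ell_0N',K)-E'(0,K)\le N'\kappa J$ for $K\le N'$. By convexity,

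$$
E'(\ell_0i,K)-E'(0,K)\le i\kappa J\qquad(i\le N').
$$

Placing $i$ particles in the first $i$ blocks, and the others beyond a wall at $\ell_0i$, then gives

$$
E'(0,N')\le E'(0,N'-i)-2iJ+2i\kappa J.
$$

For a lower bound, extend wave functions by zero and drop the ordering constraint between particles $i$ and $i+1$. Drop also all nonnegative diagonal terms involving the first $i$ particles. Let $\hat t_i$ be the hopping operator of these $i$ hard-core particles on the half-line. As quadratic forms,

$$
H'-E'(0,N')\ge\hat t_i+2iJ-2i\kappa J. \tag{C1}
$$

For $i=1$, the discrete Hardy inequality states that $\hat t_1+2J\ge J/[4(x_1+1)^2]$. Taking the expectation of (C1) in $\psi$ gives $\langle(x_1+1)^{-2}\rangle\le8\kappa$. Since $x_1\le x_i$, it follows that

$$
\pi_i\le32\,i^2\kappa. \tag{C2}
$$

We also need decay at large $i$. On states with $x_i\le2i-1$, the first $i$ particles occupy at most $2i$ sites. The free-fermion spectrum gives

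$$
\hat t_i+2iJ\ge2J\sum_{k=1}^i\Big(1-\cos\frac{\pi k}{2i+1}\Big)\ge\frac{iJ}3 .
$$

For $\kappa\le1/24$, the right side of (C1) is therefore at least $iJ/4$ on these states.

Let $\chi$ project onto $x_i\le m$, where $m\le2i-1$, and put $P_m=\|\chi\psi\|^2$. Only a hop of particle $i$ connects the range of $\chi$ to its complement. The eigenvalue equation and the Cauchy–Schwarz inequality yield

$$
\frac{iJ}4P_m\le\big\langle\chi\psi\big|H'-E'(0,N')\big|\chi\psi\big\rangle\le J\sqrt{P_mP_{m+1}} .
$$

Thus $P_m\le(4/i)^2P_{m+1}$. Using this for $m=2i-2$ and $m=2i-1$ gives $\pi_i\le256/i^4$. Combined with (C2),

$$
8\sum_ii^2\pi_i\le8\sum_{i\ge1}\min\big(32\,i^4\kappa,\;256/i^2\big).
$$

The right side is independent of $N$ and $L$. By dominated convergence it tends to zero with $\kappa$. Choose first $\ell_0$ large and then $c_0\le1/(2\ell_0)$ small, so that $\kappa\le1/24$ and the right side is at most $1/2$. This completes case (b).
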